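\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amscd,amsthm}

\title{Homology of non-$k$-overlapping discs via one exact sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\calB}{\mathcal{B}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Com}{{\mathcal C}om}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\aug}{\operatorname{aug}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We give a short proof of the Dobrinskaya--Turchin presentation of the integral homology of non-$k$-overlapping discs as a bimodule over the homology of the little $d$-discs operad. One split exact sequence shows, for all $d\geq 1$ at once, that the generators span and that the relations are complete.
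\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Fix $d\geq 1$ and $k\geq 3$. A point of the space $\calB_d^{(k)}(n)$ is a family of $n$ labeled open discs in the unit disc of $\R^d$, no $k$ of which have a common point. The little discs operad $\calB_d$ acts on these spaces from both sides: we can insert such families into disjoint discs, and we can insert disjoint discs into the members of such a family. Up to homotopy $\calB_d^{(k)}(n)$ is the space $\calM_d^{(k)}(n)$ of $n$-tuples of points in $\R^d$ with no $k$ entries equal.

Bj\"orner and Welker~\cite{BW} found the homology groups of $\calM_d^{(k)}(n)$ using partition lattices, and Sundaram and Wachs~\cite{SW} found the action of the symmetric group on them. For $d=1$ the cohomology and the homology were described geometrically by Baryshnikov~\cite{Bar} and Dobrinskaya~\cite{Dobr}, respectively. Dobrinskaya and Turchin~\cite{DT} then gave generators and relations for the whole bimodule $H_*\calB_d^{(k)}$, for every $d$. Kosar~\cite{Kos} extended their method to points of several colors. Weighted points on a line were treated by Alpert and Manin~\cite{AM} with discrete Morse theory, and the cohomology of much more general configuration spaces was studied by Petersen~\cite{Pet} and Ho~\cite{Ho}. We know of no proof of the bimodule presentation other than the original one.

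That proof has three steps. First, a cycle is put in general position and its last point is dragged away, which shows that the generators span. Second, the relations are used to bring every expression to a normal form. Third, the normal forms are shown to be independent by constructing cocycles and computing an intersection matrix. Each step is carried out separately for $d=1$ and for $d\geq 2$; the cocycles are indexed by ordered partitions in the first case and by oriented forests in the second.

In this note we replace the first step by the exact sequence of a pair. The sequence splits, and gives a direct sum decomposition of the homology where dragging gave a spanning set. It is then enough to check that the corresponding pieces \emph{span} the abstractly presented module, and this takes one application of the relations. Normal forms, cocycles, intersection numbers and general position all drop out, as does the distinction between $d=1$ and $d\geq 2$.

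\subsection{Notation}\label{ss:notation}

Homology is integral, and $|a|$ is the degree of a class $a$. Discs and points may be labeled by any finite set, and $\underline n=\{1,\ldots,n\}$. The left action of $\omega\in H_*\calB_d(r)$ on classes $a_1,\ldots,a_r$ is written $\omega(a_1,\ldots,a_r)$; it is the image of the cross product $\omega\times a_1\times\ldots\times a_r$. Likewise $a\circ_s b$ is the image of $a\times b$ under insertion into the disc labeled $s$. Results of~\cite{DT} are numbered as in the arXiv version.

\subsection{Main results}\label{ss:main}

We prove Theorem~\ref{t:bimod}, which is the main theorem \cite[Theorem~3.6]{DT}, together with its left module version, Theorem~\ref{t:left}. The two steps that matter are Proposition~\ref{p:split} and Lemma~\ref{l:span}. We assume only basic singular homology; in particular we do not assume F.~Cohen's computation of $H_*\calB_d$.

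\subsection{Acknowledgements}\label{ss:ackn}

Several ingredients are borrowed. The auxiliary spaces of Section~\ref{s:weights} are the bi-colored spaces of~\cite[Section~5]{DT}, which have a combinatorial ancestor in~\cite{BW}. We describe them by weights, as in~\cite{Kos,AM}. The classes that appear in Proposition~\ref{p:split} are those produced by the dragging argument of~\cite{Bar,DT}, which in effect gives the surjectivity part of that proposition. The exact sequence is of the deletion--restriction type familiar from arrangements~\cite{OT}; see~\cite{BM} for its use for graph configuration spaces. It is split by adding a distant point, as in Fadell and Neuwirth~\cite{FN}. The proof of the Jacobi relation~\eqref{eq:jacobi} is the one in~\cite{DT}, with the signs spelled out.

\section{Light and heavy discs}\label{s:weights}

A {\it weighted set} is a finite set $A$ whose elements, called {\it letters}, are either {\it light}, of weight~$1$, or {\it heavy}, of weight $k-1$. Let $\calB(A)$ be the space of families of open discs in the unit disc, labeled by $A$, such that the discs containing any given point have total weight less than~$k$. In particular a heavy disc meets no other disc. Thus
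\begin{equation}\label{eq:extremes}
\calB(A)=
\begin{cases}
\calB_d^{(k)}(A)&\text{if all letters are light,}\\
\calB_d(A)&\text{if at most one letter is light.}
\end{cases}
\end{equation}
Let $\calM(A)\subset(\R^d)^A$ be the open set of configurations $p=(p_s)_{s\in A}$ in which the letters at any given point have total weight less than $k$.

Taking centers is a homotopy equivalence $\calB(A)\to\calM(A)$. Indeed, we may replace $\R^d$ by the open unit disc in the definition of $\calM(A)$. Let $\delta(p)$ be half the least of the distances from the $p_s$ to the unit sphere and of the diameters of the subconfigurations of weight $\geq k$. The discs of radius $\delta(p)$ define a section. We deform $\calB(A)$ onto it by changing each radius $r$ linearly, first to $\min(r,\delta)$ and then to $\delta$. We write
$$
H(A)=H_*\calB(A)=H_*\calM(A),
$$
and we denote the class of a point in $H(\{s\})$ by the letter $s$ itself.

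Any family in $\calB(A')$ can be inserted into a heavy disc $s\in A$. This gives associative operations
$$
\circ_s\colon H(A)\otimes H(A')\to H\bigl((A\setminus s)\sqcup A'\bigr).
$$
Taking all letters of $A$ heavy, we obtain a left action of $H_*\calB_d$ on the groups $H(-)$.

On centers, inserting $q$ into the disc $s$ replaces the point $p_s$ by the cluster
\begin{equation}\label{eq:cluster}
(p_s+\varepsilon q_t)_{t\in A'},
\end{equation}
where $\varepsilon$ is the radius of that disc. Shrinking the disc is a homotopy, and for small $\varepsilon$ formula~\eqref{eq:cluster} makes sense on any compact sets of configurations $p$ and $q$. So $a\circ_s b$ is computed by applying~\eqref{eq:cluster}, with any sufficiently small $\varepsilon>0$, to any cycles of point configurations representing $a$ and $b$. The same holds for the right action of $\calB_d$ on $\calB_d^{(k)}$.

For an ordered set $J=(j_1,\ldots,j_m)$, $m\geq2$, put
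$$
V_J=\Bigl\{v\in(\R^d)^J\ \Big|\ \sum v_j=0\Bigr\},
$$
oriented by the coordinates $v_{j_2}-v_{j_1},\ldots,v_{j_m}-v_{j_1}$. Let $D_J$ be its closed unit ball and $S_J=\partial D_J$. A permutation $\sigma$ of $J$ multiplies the orientation by $\sgn(\sigma)^d$, since it does so on $(\R^d)^J$ and fixes $V_J^\perp$ pointwise.

In $H_*\calB_d$ we have the class $1$ of the empty family, the class $\mu\in H_0\calB_d(2)$ of a point (with the first disc on the left if $d=1$), and the class $\lambda\in H_{d-1}\calB_d(2)$ of $S_{\underline 2}$. Exchanging the two inputs multiplies $\lambda$ by $(-1)^d$. With the usual sign for a bracket of degree $d-1$, we put
$$
a\cdot b=\mu(a,b),\qquad [a,b]=(-1)^{(d-1)|a|}\lambda(a,b).
$$
For $d=1$ the bracket is the graded commutator. We need only one fact about this operad.

\begin{lemma}\label{l:operad}
Every $\omega\in H_*\calB_d(r+1)$, $r\geq 0$, can be written as
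$$
\omega(y_1,\ldots,y_r,z)=\omega_0(y_1,\ldots,y_r)\cdot z+\sum_{j=1}^r\omega_j(y_1,\ldots,[y_j,z],\ldots,y_r)
$$
with $\omega_0,\ldots,\omega_r\in H_*\calB_d(r)$. In particular $1$, $\mu$, $\lambda$ generate the operad $H_*\calB_d$.
\end{lemma}

This is classical~\cite{Coh}. It will come out as a special case of Proposition~\ref{p:split}, whose proof uses only the definitions above.

\section{The left module and the bimodule $H_*\calB_d^{(k)}$}\label{s:statements}

In this section all letters are light. The {\it long bracket}
$$
\{x_1,\ldots,x_k\}\in H_{(k-1)d-1}\calB_d^{(k)}(k)
$$
is the class of the sphere $S_{\underline k}$, which is a deformation retract of $\calM_d^{(k)}(k)$.

Collapsing each $\calB_d(n)$ to a point gives a surjection $\aug\colon H_*\calB_d\to\Com$ onto the operad of unital commutative algebras. It makes $\Com$ a bimodule over $H_*\calB_d$.

\begin{definition}[\cite{DT}]\label{d:pointed}
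A left module or a bimodule $M$ over $H_*\calB_d$ is {\it pointed} if it comes with an injective map $\Com\to M$ of left modules or of bimodules, respectively. The image of the generator of $\Com(1)$ is denoted by $x_1$.
\end{definition}

A presentation of a pointed module describes it as universal among the modules that receive a map from $\Com$ and contain elements satisfying the given relations. For the presentations below the map from $\Com$ to the universal module is automatically injective, because its composite to $H_*\calB_d^{(k)}$ is.

\begin{theorem}[{\cite[Theorem~3.4 and Remark~3.5]{DT}}]\label{t:left}
Let $d\geq1$ and $k\geq 3$. The left $H_*\calB_d$-module $H_*\calB_d^{(k)}$ is presented by the generators $x_1$ and $\{x_1,\ldots,x_k\}$ and the relations
\begin{gather}
[x_1,x_2]=0;\label{eq:triv}\\
\{x_{\sigma(1)},\ldots,x_{\sigma(k)}\}=\sgn(\sigma)^d\,\{x_1,\ldots,x_k\},\qquad\sigma\in\Sigma_k;\label{eq:sym}\\
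\sum_{i=1}^{k+1}(-1)^{(i-1)d}\bigl[x_i,\{x_1,\ldots,\widehat{x_i},\ldots,x_{k+1}\}\bigr]=0.\label{eq:jacobi}
\end{gather}
Equivalently, as a pointed left module it is presented by the long bracket and the relations~\eqref{eq:sym},~\eqref{eq:jacobi}.
\end{theorem}

To see the equivalence, suppose that $x_1$ satisfies~\eqref{eq:triv} in some left module. Lemma~\ref{l:operad} and induction give $\omega(x_1,\ldots,x_r)=\aug(\omega)\,x_1\cdots x_r$. Since also $\aug(\lambda)=0$, such an element $x_1$ is the same thing as a map of left modules from $\Com$. For $H_*\calB_d^{(k)}$ this map is injective, as the class of a point has infinite order. It is a map of bimodules, as it is induced by the inclusion $\calB_d\subset\calB_d^{(k)}$.

\begin{theorem}[{\cite[Theorem~3.6]{DT}}]\label{t:bimod}
Let $d\geq1$ and $k\geq 3$. The pointed $H_*\calB_d$-bimodule $H_*\calB_d^{(k)}$ is presented by the long bracket, the relations~\eqref{eq:sym},~\eqref{eq:jacobi}, and the Leibniz relations
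\begin{align}
\{x_1,\ldots,x_{k-1},x_k\cdot x_{k+1}\}&=x_k\cdot\{x_1,\ldots,x_{k-1},x_{k+1}\}+\{x_1,\ldots,x_k\}\cdot x_{k+1};\label{eq:leib1}\\
\{x_1,\ldots,x_{k-1},[x_k,x_{k+1}]\}&=(-1)^d\bigl[\{x_1,\ldots,x_{k-1},x_{k+1}\},x_k\bigr]+\bigl[\{x_1,\ldots,x_k\},x_{k+1}\bigr].\label{eq:leib2}
\end{align}
\end{theorem}

We first check that the relations hold in homology.

\begin{proof}[Proof of \eqref{eq:triv}, \eqref{eq:sym}, \eqref{eq:jacobi}]
Since $k\geq3$, the sphere $S_{\underline 2}$ bounds $D_{\underline 2}$ in $\calM_d^{(k)}(2)$, which gives~\eqref{eq:triv}. Relation~\eqref{eq:sym} records the action of $\sigma$ on the orientation of $S_{\underline k}$.

The forbidden configurations in $S_{\underline{k+1}}$ form $k+1$ disjoint $(d-1)$-spheres; on the $i$-th one all points but the $i$-th coincide. Delete their open $\varepsilon$-neighborhoods. What remains is a compact oriented manifold in $\calM_d^{(k)}(k+1)$, so its boundary $T_1+\ldots+T_{k+1}$ is null-homologous. The piece $T_1$ is the product of a small sphere in $V_{(2,\ldots,k+1)}$ and a $(d-1)$-sphere in the orthogonal complement. By~\eqref{eq:cluster} it represents $\pm[x_1,\{x_2,\ldots,x_{k+1}\}]$. The relabeling $(1,\ldots,k+1)\mapsto(i,1,\ldots,\widehat{\imath},\ldots,k+1)$ takes $T_1$ to $T_i$ and multiplies the orientation of $S_{\underline{k+1}}$ by $(-1)^{(i-1)d}$. This gives~\eqref{eq:jacobi}.
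\end{proof}

\begin{proof}[Proof of \eqref{eq:leib1}, \eqref{eq:leib2}]
Both relations say that a large sphere around two punctures is homologous to the sum of two small ones. Put $b=\{x_1,\ldots,x_k\}$ and $b'=\{x_1,\ldots,x_{k-1},x_{k+1}\}$. Let $\omega$ be $\mu$ or $\lambda$, represented by a point or a sphere $W$ consisting of pairs $q=(q_1,q_2)$ of distinct points. Let $S$ be the unit sphere of $(\R^d)^{k-1}$, oriented so that $v\mapsto(v,0)$ represents~$b$.

For $q\in W$ and $u\in(\R^d)^{k-1}$, the configuration $(u,q)$ lies in $\calM_d^{(k)}(k+1)$ unless $u$ is one of the two points $\bar q_j=(q_j,\ldots,q_j)$. Let $u$ range over a ball of large radius $R$ minus the open $\varepsilon$-balls around these two points, and let $q$ range over $W$. We obtain a homology between the cycle $(Rv,q)$ and the sum of the two cycles $(\bar q_j+\varepsilon v,q)$, all parametrized by $(v,q)\in S\times W$. Rescaling the first cycle by $1/R$ and comparing with~\eqref{eq:cluster}, we get
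$$
b\circ_k\omega=(-1)^{|b||\omega|}\bigl(\omega(b,x_{k+1})+\omega(x_k,b')\bigr),
$$
where the sign comes from exchanging $S$ and $W$. For $\omega=\mu$ this is~\eqref{eq:leib1}. For $\omega=\lambda$ the sign is $(-1)^{d-1}$, while $\lambda(b,x_{k+1})=(-1)^{d-1}[b,x_{k+1}]$ and $\lambda(x_k,b')=-[b',x_k]$. This is~\eqref{eq:leib2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bimod}, given Theorem~\ref{t:left}]
Let $\calQ$ be the bimodule with the stated presentation. Since the relations hold in homology, there is a map $\calQ\to H_*\calB_d^{(k)}$. By Theorem~\ref{t:left} it has a section, whose image $L$ is the left submodule generated by $\Com$ and the long bracket. It remains to show that $L=\calQ$, that is, that $L$ is stable under the right action.

The two actions commute and $\Com$ is a subbimodule. So by Lemma~\ref{l:operad} and~\eqref{eq:sym} it suffices to insert $\mu$, $\lambda$ or $1$ in the last input of the long bracket. For $\mu$ and $\lambda$ the result lies in $L$ by~\eqref{eq:leib1} and~\eqref{eq:leib2}. For $c=\{x_1,\ldots,x_{k-1},1\}$, inserting $1$ for both $x_k$ and $x_{k+1}$ in~\eqref{eq:leib1} gives $c=2c$, so $c=0$.
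\end{proof}

Theorem~\ref{t:left} is proved in the next two sections.

\section{Adding one light disc}\label{s:split}

Let $A$ be a weighted set and $z\notin A$ a light letter. Call a subset $I\subset A$ {\it full} if its weight is exactly $k-1$. It consists either of one heavy letter $y$, or of $k-1$ light letters $x_1,\ldots,x_{k-1}$, which we order arbitrarily. Accordingly we put
$$
\langle I,z\rangle=[y,z]\qquad\text{or}\qquad\langle I,z\rangle=\{x_1,\ldots,x_{k-1},z\}.
$$
In both cases this is the class of the sphere $S_{I\sqcup z}$. Let $A/I$ be the weighted set obtained from $A$ by replacing $I$ with a single heavy letter $*$.

\begin{proposition}\label{p:split}
The following map is an isomorphism:
$$
\Theta\colon H(A)\oplus\bigoplus_{I\text{ full}}H(A/I)\longrightarrow H(A\sqcup z),\qquad
\bigl(a,(a_I)\bigr)\longmapsto a\cdot z+\sum_I a_I\circ_*\langle I,z\rangle.
$$
\end{proposition}

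\begin{proof}
Let $X=\calM(A)\times\R^d$ be the space of configurations in which the position of $z$ is unrestricted, and let $U=\calM(A\sqcup z)\subset X$. A configuration in $X$ fails to lie in $U$ exactly when the letters of $A$ located at $p_z$ form a full set. Hence $X\setminus U$ is the disjoint union, over all full $I$, of the closed sets
$$
Z_I=\{p\in X\mid p_i=p_z\text{ for all }i\in I\}.
$$
No other letter of $A$ can share a point with a full set, so $Z_I\cong\calM(A/I)$.

For $p\in\calM(A/I)$ let $4\rho(p)>0$ be the least of $1$ and the distances from $p_*$ to the other points. Define
$$
\tau_I\colon\calM(A/I)\times D_{I\sqcup z}\to X
$$
by letting $\tau_I(p,v)$ be the configuration $p$ with $p_*$ replaced by the cluster $(p_*+\rho(p)v_i)_{i\in I\sqcup z}$. The barycenter of a cluster and the displacements from it are linear coordinates on $(\R^d)^{I\sqcup z}$, so $\tau_I$ is an embedding onto a tubular neighborhood of $Z_I$. In this neighborhood the letters of $I$ are strictly closer to $z$ than all other letters of $A$. Since no full set contains another, the neighborhoods are pairwise disjoint.

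By excision and the K\"unneth formula, the maps $a_I\mapsto(\tau_I)_*(a_I\times[D_{I\sqcup z}])$ therefore identify $\bigoplus_I H(A/I)$ with $H_*(X,U)$, with a shift of degree on each summand. The exact sequence of the pair $(X,U)$ becomes
$$
\ldots\longrightarrow\bigoplus_I H(A/I)\overset{\partial}{\longrightarrow}H(A\sqcup z)\overset{f}{\longrightarrow}H(A)\longrightarrow\ldots
$$
By~\eqref{eq:cluster} we have $\partial a_I=(-1)^{|a_I|}a_I\circ_*\langle I,z\rangle$. The map $f$ forgets $z$, so $f(a\cdot z)=a$. Thus $f$ is split surjective, $\partial$ is injective, and $H(A\sqcup z)$ is the direct sum of $H(A)\cdot z$ and the image of~$\partial$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:operad}]
Take $A=\{y_1,\ldots,y_r\}$ with all letters heavy, and use~\eqref{eq:extremes}.
\end{proof}

\section{Proof of Theorem~\ref{t:left}}\label{s:proof}

We add a heavy letter to the generators in Theorem~\ref{t:left}, impose no new relations, and call the resulting left module $\calP$. Explicitly, for a weighted set $A$ the group $\calP(A)$ is spanned by the {\it monomials}
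$$
\omega(g_1,\ldots,g_r),\qquad\omega\in H_*\calB_d(r),\quad r\geq0,
$$
in which each $g_j$ is a letter or a long bracket of $k$ light letters, and each letter of $A$ is used exactly once. Monomials are linear in $\omega$ and equivariant under permutations of the $g_j$, with Koszul signs. The remaining relations are obtained by placing one of~\eqref{eq:triv}, \eqref{eq:sym}, \eqref{eq:jacobi}, written in light letters, in one input of an operation, and letters or long brackets in the other inputs. These relations hold in homology, so evaluating monomials gives a map of left modules
$$
\varphi_A\colon\calP(A)\to H(A).
$$
Theorem~\ref{t:left} is the case of the next statement in which all letters are light. For $d\geq2$ the statement appears as~\cite[Theorem~5.1]{DT}, where the surjectivity is proved.

\begin{theorem}\label{t:weighted}
The map $\varphi_A$ is an isomorphism for every weighted set $A$.
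\end{theorem}

A heavy letter never occurs in a long bracket or in~\eqref{eq:triv}--\eqref{eq:jacobi}. Hence the substitution
$$
\omega(g_1,\ldots,g_{r-1},*)\circ_* b=\omega(g_1,\ldots,g_{r-1},b)
$$
for a heavy letter $*$ takes relations to relations, and is well defined on $\calP$. It commutes with $\varphi$, because insertion of discs is associative. So the formula for $\Theta$ also defines the upper arrow in a commutative square
\begin{equation}\label{eq:square}
\begin{CD}
\calP(A)\oplus\bigoplus_I\calP(A/I) @>{\widetilde\Theta}>> \calP(A\sqcup z)\\
@VV{\varphi}V @VV{\varphi}V\\
H(A)\oplus\bigoplus_I H(A/I) @>{\Theta}>> H(A\sqcup z).
\end{CD}
\end{equation}

\begin{lemma}\label{l:span}
The map $\widetilde\Theta$ is surjective.
\end{lemma}

\begin{proof}
Take a monomial in $\calP(A\sqcup z)$. Suppose first that $z$ lies in a long bracket, and let $I$ be the set of the other letters of that bracket. Then the monomial is $\pm a\circ_*\langle I,z\rangle$, where $a$ is obtained by writing $*$ in place of the bracket. So it lies in the image.

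Otherwise the monomial has the form $\omega(g_1,\ldots,g_r,z)$, and by Lemma~\ref{l:operad} it equals
$$
\omega_0(g_1,\ldots,g_r)\cdot z+\sum_{j=1}^r\pm\,\omega_j(g_1,\ldots,[g_j,z],\ldots,g_r).
$$
The first term comes from $\calP(A)$. For the $j$-th term of the sum there are three possibilities.
\begin{itemize}
\item If $g_j$ is a light letter, the term vanishes by~\eqref{eq:triv}.
\item If $g_j$ is a heavy letter, the term comes from $\calP(A/I)$, where $I$ consists of $g_j$.
\item If $g_j$ is a long bracket $\{x_1,\ldots,x_k\}$, then~\eqref{eq:jacobi} with $x_{k+1}=z$ gives
$$
[g_j,z]=\sum_{i=1}^k\pm\bigl[x_i,\{x_1,\ldots,\widehat{x_i},\ldots,x_k,z\}\bigr].
$$
The term becomes a sum of monomials in which $z$ lies in a long bracket, and these were treated above.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:weighted}]
We use induction on the number of light letters. If there are none, then no long brackets occur and none of~\eqref{eq:triv}--\eqref{eq:jacobi} applies, so $\varphi_A$ is the identity of $H_*\calB_d(A)$.

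Now consider $A\sqcup z$ with $z$ light. The sets $A$ and $A/I$ have fewer light letters, so the left arrow in~\eqref{eq:square} is an isomorphism. So is the lower arrow, by Proposition~\ref{p:split}. Hence $\varphi_{A\sqcup z}\circ\widetilde\Theta$ is bijective, and in particular $\widetilde\Theta$ is injective. By Lemma~\ref{l:span} the map $\widetilde\Theta$ is bijective, and therefore so is $\varphi_{A\sqcup z}$.
\end{proof}

This completes the proofs of Theorems~\ref{t:left} and~\ref{t:bimod}.

\begin{remark}\label{r:betti}
The proof used no basis, but it yields one. If a nonempty weighted set has no light letter, then by~\eqref{eq:extremes} we may declare one letter light without changing the space. So Proposition~\ref{p:split} can be iterated down to the empty set, and each $H(A)$ is free abelian with a basis of classes of products of spheres. The Poincar\'e polynomial $h_{n,m}(q)$ for $n$ light and $m$ heavy letters is determined by $h_{0,0}=1$, $h_{0,m+1}=h_{1,m}$ and
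$$
h_{n+1,m}=(1+mq^{d-1})\,h_{n,m}+\binom{n}{k-1}q^{(k-1)d-1}\,h_{n-k+1,m+1}.
$$
For example, with $d=1$ and $k=3$ the polynomials $h_{3,0},\ldots,h_{6,0}$ are $1+q$, $1+7q$, $1+31q$ and $1+111q+20q^2$.
\end{remark}

\end{document}
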